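\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\alg}{\operatorname{ALG}}

\begin{document}

\title{A polynomial-time approximation scheme for minimum-entropy couplings of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum-entropy coupling of $m\ge2$ quantum states, each of dimension $n$, is a joint state of least von Neumann entropy that has them as its marginals. The classical version of this problem has a polynomial-time approximation scheme (PTAS), due to Compton for constant $m$ and to Wang for general $m$. Classical couplings can miss the quantum optimum by $\log n$ bits, and we know of no earlier polynomial-time algorithm with constant additive error, even for $m=2$.

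We give a deterministic algorithm that finds a coupling with $S(\alg)\le S(\opt)+\eps$ in time $(mn/\eps)^{O(\log(1/\eps)/\sqrt{\eps})}$. This is a PTAS for general $m$, although the joint state has dimension $n^m$. Its main subroutine solves the pure-state quantum marginal problem to accuracy $\delta$ in time $\poly(m,n,1/\delta)$. The same subroutine solves the pure-state one-body $N$-representability problem for fermions in time polynomial in $1/\delta$ and the number of orbitals. The best earlier algorithms we know for these two problems are randomized, and are polynomial only in the dimension of the joint space.
\end{abstract}

\section{Introduction}

A \emph{coupling} of quantum states $\rho_1,\dots,\rho_m$ on $\C^n$ is a state on $(\C^n)^{\otimes m}$ whose $i$-th marginal is $\rho_i$ for every $i$. We ask for a coupling of least von Neumann entropy. When $m=2$, this asks how large the quantum mutual information between two systems can be, given the state of each. If the inputs are diagonal and the coupling is required to be diagonal too, we recover the classical minimum-entropy coupling problem.

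Entanglement changes the problem considerably. A classical coupling has at least the entropy of each marginal. In contrast, $m$ copies of $\diag(p)$ have the pure coupling $\sum_j\sqrt{p(j)}\,|j,\dots,j\rangle$, so even an exact classical solver can be off by $\log n$ bits. For $m\ge3$, recognizing when the optimum is zero is already a much-studied problem.

\subsection{Related applications}

Entropic causal inference \cite{kocaoglu} chooses the causal direction that needs less randomness, and it measures this randomness with a minimum-entropy coupling. Javidian, Aggarwal, Bao, and Jacob \cite{javidian} extend the framework to quantum systems. Their method calls for a minimum-entropy joint state with prescribed marginals, for which they use a greedy heuristic.

The optimum is zero exactly when $\rho_1,\dots,\rho_m$ are the marginals of a pure state. Deciding this is the \emph{pure-state quantum marginal problem}. For qubits the answer is a short list of inequalities \cite{higuchi}. In general the compatible spectra form a polytope \cite{klyachko,daftuar}, whose known descriptions grow rapidly with $m$ and $n$.

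For $N$ fermions in $n$ orbitals, the same question is the \emph{pure-state one-body $N$-representability problem} of quantum chemistry. Borland and Dennis \cite{borland} found that the occupation numbers of a pure state obey more constraints than the Pauli principle imposes. Altunbulak and Klyachko \cite{altunbulak} characterized these \emph{generalized Pauli constraints}, which have been listed explicitly only for small systems.

\subsection{Prior algorithmic guarantees}

The classical problem is strongly NP-hard \cite{kovacevic}. A sequence of works gave constant additive guarantees: $1$ bit for two marginals \cite{cicalese}, $2$ bits for any number \cite{li}, and then about $0.53$ and $1.22$ bits respectively \cite{profile}. Compton \cite{compton} obtained additive error $\eps$ in time $n^{\poly(1/\eps)\exp(O(m))}$, and asked whether there is a PTAS for general $m$. Wang \cite{wang} answered this with a scheme running in time $2^{\widetilde O(\eps^{-2})}$ times a polynomial. All of these algorithms view a coupling as a set of probability masses to be packed into each marginal. Entangled couplings have no such description.

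For two quantum marginals, Li, Poon, and Wang \cite{lipoon} study the possible ranks and spectra of couplings. We are not aware of a polynomial-time algorithm with any constant additive guarantee for the entropy.

The pure-state marginal problem is in $\mathrm{NP}\cap\mathrm{coNP}$ for a fixed number of systems \cite{bcmw}. The closest work to ours is by B\"urgisser, Franks, Garg, Oliveira, Walter, and Wigderson \cite{scaling,noncomm}, who solve it to accuracy $\delta$ by scaling a random tensor. Their algorithms are randomized and take time polynomial in $1/\delta$ and in the dimension of the joint space. That dimension is $n^m$ for $m$ systems and $\binom nN$ for fermions. With two-body marginals in place of one-body marginals, $N$-representability is QMA-hard \cite{lcv}.

\subsection{Our result}

Write $S$ for von Neumann entropy and $\opt$ for a minimum-entropy coupling.

\begin{theorem}\label{thm:main}
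For every $0<\eps<1/2$, a deterministic algorithm with running time $(mn/\eps)^{O(\log(1/\eps)/\sqrt\eps)}$ outputs a coupling $\alg$ of $\rho_1,\dots,\rho_m$ with $S(\alg)\le S(\opt)+\eps$.
\end{theorem}

The marginals of $\alg$ are exactly the $\rho_i$. It is given as a mixture of one product state and at most $mn$ pure states, each written as a sum of $\poly(m,n,1/\eps)$ product vectors. The main step in the proof also gives the following two results.

\begin{theorem}\label{thm:pure}
For every $0<\delta<1$, a deterministic algorithm with running time $\poly(m,n,1/\delta)$ does one of two things. It outputs a pure state, written as a sum of product vectors, whose $i$-th marginal is within $\delta$ of $\rho_i$ for every $i$; or it correctly reports that $\rho_1,\dots,\rho_m$ have no pure coupling.
\end{theorem}

\begin{theorem}\label{thm:fermion}
Let $1\ge p(1)\ge\dots\ge p(n)\ge0$ sum to an integer $N\ge1$, and let $0<\delta,\eps<1/2$.
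\begin{enumerate}
\item[(i)] A deterministic algorithm with running time $\poly(n,1/\delta)$ either outputs a sum of Slater determinants whose one-body marginal is within $\delta$ of $\diag(p)$, or correctly reports that no pure $N$-fermion state has marginal $\diag(p)$.
\item[(ii)] In time $(n/\eps)^{O(\log(1/\eps)/\sqrt\eps)}\poly(1/\delta)$, one can deterministically find an $N$-fermion state whose marginal is within $\delta$ of $\diag(p)$, and whose entropy is at most $\eps$ more than the least entropy of a state with marginal $\diag(p)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:algo} presents the algorithm, Section~\ref{sec:analysis} proves the three theorems, and Section~\ref{sec:discuss} lists open problems.

\subsection{Preliminaries}

Logarithms are base 2, $\phi(x)=x\log(1/x)$, and $H(r)=\sum_k\phi(r_k)$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Inner products are conjugate-linear in the first argument. All constants in $O(\cdot)$ are absolute.

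Local unitaries do not change the entropy, so we take $\rho_i=\diag(p_i)$ with $p_i(1)\ge\dots\ge p_i(n)$. The $p_i(j)$ are rational, and running times omit a factor polynomial in their bit length.

We use three standard facts.
\begin{itemize}
\item The entropy $S$ is concave, and $S(\sum_jw_j\sigma_j)\le H(w)+\sum_jw_jS(\sigma_j)$ for any mixture of states.
\item If $\sum_k2^{-c_k}\le1$, then $H(r)\le\langle c,r\rangle$ for every distribution $r$.
\item If a polynomial map between complex vector spaces has surjective differential at some point, then the image of any nonempty Zariski-open set is dense in the Euclidean topology. This follows from Chevalley's theorem \cite[AG.10]{borel}.
\end{itemize}

\section{$\eps$-approximate quantum coupling algorithm}\label{sec:algo}

A coupling with eigenvalues $r_k$ and eigenvectors $\psi_k$ can be stored as one vector $\sum_k\sqrt{r_k}\,\psi_k\otimes|k\rangle$, with the help of an extra register. The register can be small, by the rank bound for extreme couplings \cite{parthasarathy}.

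\begin{claim}\label{claim:rank}
Some minimum-entropy coupling has rank at most $mn$.
\end{claim}
\begin{proof}
The couplings form a compact convex set, so the concave function $S$ is minimized at an extreme point $\rho$. If $\operatorname{rank}(\rho)^2>mn^2$, then some nonzero Hermitian $Y$ supported on the range of $\rho$ has all $m$ marginals equal to zero. Both $\rho+sY$ and $\rho-sY$ are then couplings for small $s$, which contradicts extremality.
\end{proof}

We first describe informally an approach that is too slow, and then the two changes that make it fast.

\textbf{A first attempt.} One could guess the spectrum $r$ and use tensor scaling \cite{scaling} to test whether $(p_1,\dots,p_m,r)$ are nearly the spectra of a pure state. To control the entropy through continuity, the guess must be accurate to about $\eps/\log(mn)$ in $\ell_1$, which takes quasi-polynomially many guesses. More seriously, each test handles a tensor with more than $n^m$ entries.

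\textbf{Ideas for a faster algorithm.} To address the first difficulty, we guess a linear upper bound on the entropy instead of the spectrum. Since spectra are sorted, polynomially many linear functions suffice.

To address the second, we run a local search on the squared distance between the current marginals and their targets. We store the current vector as a short sum of product vectors. Gradient steps act on each system separately, so they do not lengthen the sum. The danger is that the search stalls where the gradient vanishes. There, the current vector is an eigenvector of a Hamiltonian determined by the error in the marginals, and we try to mix in a vector of lower energy. The new vector must not disturb the marginals through cross terms, but this imposes only polynomially many linear equations. If there are many basis vectors of low energy, a short combination of them solves the equations. If there are few, we can list them all. We will show that if the equations then have no solution, the targets are infeasible.

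That such a function has no false local minima goes back to Kirwan and Ness \cite{kirwan,ness}, and alternating gradient steps with second-order steps is common in nonconvex optimization \cite{ge}. What we add is an escape step that is sparse, can be found deterministically, and makes inverse-polynomial progress.

\textbf{The full algorithm.} We aim for error $O(\eps)$ and rescale at the end. We may assume that $\eps\le1/4$ and that $1/\sqrt\eps$ is an integer. The register has dimension $R$, and for Theorem~\ref{thm:main} we take $R=mn$.

\emph{\underline{Linear costs.}} The following family is constructed in Section~\ref{sec:linear}.

\begin{lemma}\label{lemma:net}
In time $(R/\eps)^{O(\log(1/\eps)/\sqrt\eps)}$ we can list a set $\mathcal C$ of rational vectors of length $R$ with two properties.
\begin{enumerate}
\item[(i)] Every $c\in\mathcal C$ has $\sum_k2^{-c_k}\le1$ and $0\le c_k\le O(\log(R/\eps))$.
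\item[(ii)] Every non-increasing distribution $r$ on $R$ points has $\langle c,r\rangle\le H(r)+10\eps$ for some $c\in\mathcal C$.
\end{enumerate}
\end{lemma}

\emph{\underline{Local operators.}} Let $V=(\C^n)^{\otimes m}\otimes\C^R$ and $d=mn+R$. Let $\g$ be the space of $d\times d$ matrices $A=A_1\oplus\dots\oplus A_{m+1}$, where $A_1,\dots,A_m$ are arbitrary $n\times n$ blocks and $A_{m+1}$ is a \emph{diagonal} $R\times R$ block. A pair of indices $(a,b)$ is \emph{allowed} if the matrix unit $E_{ab}$ lies in $\g$.

A matrix $A\in\g$ acts on $V$ in two ways. We write $A\cdot u=(A_1\otimes\dots\otimes A_{m+1})u$, and we write $\widehat A$ for the sum over $i$ of $A_i$ acting on the $i$-th factor. The map $A\mapsto\widehat A$ is linear, it preserves adjoints and commutators, and
\begin{equation}\label{eq:hat}
e^A\cdot u=e^{\widehat A}u,\qquad \|\widehat Au\|\le\sqrt d\,\|A\|\,\|u\|.
\end{equation}
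If $D\in\g$ is real and diagonal, we write $D_a$ for its entries. Each standard basis vector of $V$ is an eigenvector of $\widehat D$, and we call the eigenvalue its \emph{$D$-energy}. The operator $\widehat{E}_{ab}$ shifts $D$-energy by $D_a-D_b$.

\emph{\underline{Marginals.}} For $u,v\in V$, define $\mu(u,v)\in\g$ by
\[
\tr(A\,\mu(u,v))=\langle v,\widehat Au\rangle\quad\text{for all }A\in\g,
\]
and put $\mu(u)=\mu(u,u)/\|u\|^2$. Then $\mu(v,u)=\mu(u,v)^\dagger$ and $\|\mu(u,v)\|\le\sqrt d\,\|u\|\|v\|$. For unitary $U\in\g$ we have $\mu(U\cdot u)=U\mu(u)U^\dagger$.

Write $u=\sum_ku_k\otimes|k\rangle$ and $\sigma(u)=\sum_ku_ku_k^\dagger/\|u\|^2$. The first $m$ blocks of $\mu(u)$ are the marginals of the state $\sigma(u)$. The last block holds the distribution $r(u)=(\|u_k\|^2/\|u\|^2)_k$.

\emph{\underline{Descent: the objective.}} The subroutine \textsc{Descent} takes a cost vector $c$, a budget $h\ge0$, and an accuracy $0<\delta<1$. With $Q_0$ a large absolute constant, it sets
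\[
\kappa=\frac{\delta}{2d^2},\qquad \gamma=\frac{\delta^2}4,\qquad Q=\Big\lceil \frac{Q_0d^3}{\delta^2}\Big\rceil,\qquad t=Q^{-7},\qquad\zeta=Q^{-20},\qquad\eta=Q^{-42}.
\]
Let $\mathcal K$ be the convex set of real diagonal matrices in $\g$ whose $i$-th block has entries $p_i(j)-\kappa j$ for each $i\le m$, and whose last block $r\in\mathbb R^R$ satisfies $\langle c,r\rangle\le h$. The shifts by $\kappa j$ separate equal eigenvalues, and their total norm is at most $\delta/2$. The objective is
\[
f(u)=\operatorname{dist}(\mu(u),\mathcal K)^2 .
\]
Given a unit vector $u$, let $P$ be the point of $\mathcal K$ nearest to $\mu(u)$, and define
\[
\Delta=\mu(u)-P,\qquad \lambda=\langle u,\widehat\Delta u\rangle=\tr(\Delta\,\mu(u)),\qquad z=(\widehat\Delta-\lambda)u .
\]
The last block of $P$ is the projection of $r(u)$ onto a half-space containing $0$, so it has norm at most $1$. Hence
\begin{equation}\label{eq:P}
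\|P\|\le2\sqrt d,\qquad\|\Delta\|\le3\sqrt d,\qquad P_a-P_b\ge\kappa\ \text{ for all allowed }(a,b)\text{ with }a<b.
\end{equation}
We start from any basis vector and make moves until $f(u)\le\delta^2$.

\emph{\underline{Descent: gradient moves.}} If $\|z\|\ge\zeta$, we replace $u$ by $(I-\eta\Delta)\cdot u$.

\emph{\underline{Descent: insertion moves.}} Suppose instead that $\|z\|<\zeta$, and let $D$ be the diagonal part of $\Delta$. A basis vector is \emph{low} if its $D$-energy is less than $\lambda-\gamma$. If there are at most $d^2$ low basis vectors, let $\mathcal B$ contain all of them. Otherwise let $\mathcal B$ contain any $d^2+1$ of them. Let $u_0$ be $u$ with its coordinates in $\mathcal B$ set to zero.

Call an allowed pair $(a,b)$ \emph{harmless} if $a<b$ and $D_a<D_b$. We look for a unit vector $v\in\operatorname{span}\mathcal B$ such that
\begin{equation}\label{eq:system}
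\langle v,\widehat E_{ab}u_0\rangle=0\quad\text{for every allowed pair $(a,b)$ that is not harmless.}
\end{equation}
If there is none, \textsc{Descent} fails. Otherwise let $X=\mu(u_0,v)+\mu(v,u_0)$. By \eqref{eq:system}, $X_{ab}=0$ unless $(a,b)$ or $(b,a)$ is harmless. Define $A\in\g$ by $A_{ab}=X_{ab}/(P_a-P_b)$ on these pairs, and by zero elsewhere. Then $A$ is anti-Hermitian and $[P,A]=X$. We replace $u$ by $e^{tA}\cdot(u+tv)$.

\emph{\underline{Repairing the marginals.}} We run \textsc{Descent} with accuracy $\delta=\tau^2/2$, where $\tau=(\eps/mn)^4$, and then correct its output $u$. Let $\Pi_i$ project onto the coordinates with $p_i(j)\ge\tau$, and let $\Pi=\Pi_1\otimes\dots\otimes\Pi_m$. Put $\sigma'=\Pi\sigma(u)\Pi/(1+\tau)$ and $\beta=1-\tr\sigma'>0$. Writing $\sigma_i'$ for the marginals of $\sigma'$, we output
\begin{equation}\label{eq:repair}
\alg=\sigma'+\beta\bigotimes_{i=1}^m\frac{\rho_i-\sigma_i'}{\beta}.
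\end{equation}
This adapts a rounding step for classical transport plans \cite{awr}.

\emph{\underline{Running time.}} Each move takes time polynomial in $Q$ and in the length of the sum representing $u$. A gradient move keeps this length, and an insertion adds at most $d^2+1$ terms.

To see the time bound, note that the inner product of two product vectors is a product of small inner products. Also, $\widehat A$ turns a product vector into a sum of $m+1$ product vectors. This lets us compute $\mu(u)$, $\lambda$, $\|z\|^2$, $u_0$, the system \eqref{eq:system}, and the $\sigma_i'$. To find $\mathcal B$, we choose the coordinate of each tensor factor in turn and backtrack whenever the cheapest completion is not low. The cheapest completion uses the smallest entry of $D$ in each remaining block, so low vectors are listed with polynomial delay.

We will show that there are at most $Q^{83}$ moves. The appendix shows that all numbers can be kept to polynomially many bits.

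\begin{algorithm}[H]
\caption{Local search for a vector with prescribed marginals}\label{alg:descent}
\begin{algorithmic}[1]
\Procedure{Descent}{$c,h,\delta$}
\State $u\gets$ any standard basis vector of $V$
\While{$f(u)>\delta^2$}
\State normalize $u$, and compute $P,\Delta,\lambda,\|z\|$
\If{$\|z\|\ge\zeta$} $u\gets(I-\eta\Delta)\cdot u$
\ElsIf{\eqref{eq:system} has a unit solution $v\in\operatorname{span}\mathcal B$} $u\gets e^{tA}\cdot(u+tv)$
\Else\ \Return \textsc{Fail}
\EndIf
\EndWhile
\State \Return $u$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Approximate minimum-entropy coupling}\label{alg:main}
\begin{algorithmic}[1]
\For{$h=0,\eps,2\eps,\dots$ in increasing order}
\For{$c\in\mathcal C$}
\State $u\gets\textsc{Descent}(c,h,\tau^2/2)$
\If{$u\ne\textsc{Fail}$} \Return the state \eqref{eq:repair}
\EndIf
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

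\section{Analysis of the algorithm}\label{sec:analysis}

There are five things to prove.
\begin{enumerate}
\item \emph{Linear costs.} Some $c\in\mathcal C$ nearly equals the entropy on the optimal spectrum.
\item \emph{Gradient moves.} Each decreases $f$ by an inverse-polynomial amount.
\item \emph{Insertion moves.} So does each insertion. The rotation $e^{tA}$ cancels the harmless cross terms, and its second-order effect has the right sign.
\item \emph{Failure.} If no insertion exists, the targets violate an inequality that every vector satisfies.
\item \emph{Repair.} The state \eqref{eq:repair} is a coupling, and the correction adds little entropy.
\end{enumerate}

\subsection{Linear costs}\label{sec:linear}

We use Birg\'e's partition for monotone distributions \cite{birge}. The values can be rounded more coarsely than the positions, because rounding them has only a second-order effect on relative entropy.

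\begin{proof}[Proof of Lemma~\ref{lemma:net}]
Put $\alpha=\sqrt\eps$. Let $a_1=1$ and $a_{i+1}=a_i+\max(1,\lfloor\eps a_i\rfloor)$. The intervals $[a_i,a_{i+1})$ divide $\{1,\dots,R\}$ into $B=O(\eps^{-1}\log(2R))$ parts. Let $J=\lfloor\alpha^{-1}\log(R/\eps)\rfloor$.

Consider each non-decreasing integer sequence $0\le j_1\le\dots\le j_R\le J$ that is constant on every part. Set $s_k=2^{-\alpha j_k}$, and compute a rational $y$ with $\log\sum_ks_k\le y\le\log\sum_ks_k+\eps$. Include in $\mathcal C$ the vector $c_k=\alpha j_k+y$. Property (i) is immediate. The number of sequences is at most
\[
\binom{B+J}{J}\le O(1/\alpha)^J=(R/\eps)^{O(\log(1/\eps)/\sqrt\eps)}.
\]

For (ii), extend $r$ by zeros, and set $r_k'=\max(r_{a_i},\eps/R)$ for $k\le R$ in $[a_i,a_{i+1})$. Then $r'\ge r$. With $a_0=0$, summation by parts gives
\[
\sum_k(r_k'-r_k)\le\eps+\sum_i\eps a_i(r_{a_i}-r_{a_{i+1}})=\eps+\eps\sum_i(a_i-a_{i-1})r_{a_i}\le2\eps .
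\]
Take $j_k$ to be the largest integer with $s_k\ge r_k'$. This is one of our sequences, and $s_k=r_k'e^{x_k}$ with $0\le x_k\le\alpha$. Using $\ln w\le w-1$ and $e^x\le1+x+x^2$ on $[0,1]$,
\begin{align*}
\sum_kr_k\ln\frac{r_k}{s_k}+\ln\sum_ks_k&\le-\sum_kr_kx_k+\sum_kr_k'(1+x_k+x_k^2)-1\\
&=\sum_k(r_k'-r_k)(1+x_k)+\sum_kr_k'x_k^2\le6\eps .
\end{align*}
Converting to bits and accounting for $y$ gives $\langle c,r\rangle-H(r)\le6\eps\log e+\eps\le10\eps$.
\end{proof}

\subsection{Gradient moves}

We record two expansions. For $A\in\g$ with $\|A\|\le1/(2\sqrt d)$, we can write $I+A=e^{A'}$ with $A'\in\g$ and $\|A'-A\|\le\|A\|^2$. So \eqref{eq:hat} gives, for a unit vector $u$,
\begin{equation}\label{eq:expand1}
(I+A)\cdot u=u+\widehat Au+O(d\|A\|^2).
\end{equation}
Next let $\|w\|\le1/2$ and $w_\perp=w-\langle u,w\rangle u$. Expanding the numerator and denominator of $\mu(u+w)$ gives
\begin{equation}\label{eq:expand2}
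\mu(u+w)=\mu(u)+\mu(u,w_\perp)+\mu(w_\perp,u)+O(\sqrt d\,\|w\|^2).
\end{equation}

\begin{lemma}\label{lemma:gradient}
A gradient move decreases $f$ by at least $2Q^{-82}$.
\end{lemma}
\begin{proof}
Write the new vector as $u+w$. By \eqref{eq:P} and \eqref{eq:expand1}, $\|w\|=O(\eta d)$ and $w_\perp=-\eta z+O(\eta^2d^2)$. By \eqref{eq:expand2},
\[
\mu(u+w)-P=\Delta-\eta\big(\mu(u,z)+\mu(z,u)\big)+O(\eta^2d^{5/2}).
\]
We have $\tr(\Delta\,\mu(u,z))=\langle z,\widehat\Delta u\rangle=\|z\|^2$ and $\|z\|=O(d)$. Since $P\in\mathcal K$,
\[
f(u+w)\le\|\mu(u+w)-P\|^2=f(u)-4\eta\|z\|^2+O(\eta^2d^3)\le f(u)-4Q^{-82}+O(Q^{-83}).\qedhere
\]
\end{proof}

\subsection{Insertion moves}

A small gradient forces $\Delta$ to be almost diagonal, and it forces $u$ to have almost no weight on low vectors. This is the purpose of the gaps in $P$.

\begin{claim}\label{claim:diagonal}
If $\|z\|<\zeta$, then $\|\Delta-D\|\le Q\zeta$ and $\|u-u_0\|\le Q^2\zeta$.
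\end{claim}
\begin{proof}
For every $Y\in\g$,
\[
\tr\big(Y[\mu(u),\Delta]\big)=\langle u,[\widehat\Delta,\widehat Y]u\rangle=\langle z,\widehat Yu\rangle-\langle u,\widehat Yz\rangle .
\]
Hence $\|[\mu(u),\Delta]\|\le2\sqrt d\,\zeta$. This commutator equals $[P,\Delta]$, whose entries are $(P_a-P_b)\Delta_{ab}$. So \eqref{eq:P} gives $\|\Delta-D\|\le2\sqrt d\,\zeta/\kappa\le Q\zeta$.

It follows that $\|(\widehat D-\lambda)u\|\le\zeta+2d\zeta/\kappa\le Q\zeta$. On $\operatorname{span}\mathcal B$, the eigenvalues of $\widehat D-\lambda$ are below $-\gamma$. Therefore $\|u-u_0\|\le Q\zeta/\gamma\le Q^2\zeta$.
\end{proof}

\begin{lemma}\label{lemma:insert}
An insertion move decreases $f$ by at least $Q^{-15}$.
\end{lemma}
\begin{proof}
Let $u'=e^{tA}\cdot(u+tv)$. Since $e^{tA}$ is unitary,
\[
f(u')\le\|\mu(u')-P\|^2=\|\mu(u+tv)-e^{-tA}Pe^{tA}\|^2 .
\]
We expand the two terms. We have $v\perp u_0$, $\|X\|\le2\sqrt d$, and $\|A\|\le2\sqrt d/\kappa\le Q$. Claim~\ref{claim:diagonal} lets us replace $u$ by $u_0$ in the cross terms with $v$. Together with $[P,A]=X$, this gives
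\begin{align*}
\mu(u+tv)&=\mu(u)+tX+t^2\big(\mu(v)-\mu(u)\big)+O(Q^3\zeta+Qt^3),\\
e^{-tA}Pe^{tA}&=P+tX+\tfrac12t^2[X,A]+O(Q^4t^3).
\end{align*}
The terms linear in $t$ cancel. Put $Z=\mu(v)-\mu(u)-\frac12[X,A]$, which is Hermitian and has norm $O(Q^2)$. Then
\begin{equation}\label{eq:second}
f(u')\le f(u)+2t^2\tr(\Delta Z)+O(Q^4\zeta+Q^5t^3).
\end{equation}

By Claim~\ref{claim:diagonal} and the definition of $\lambda$,
\[
\tr(\Delta Z)=\tr(D\,\mu(v))-\lambda-\tfrac12\tr(D[X,A])+O(Q^3\zeta).
\]
Since $v$ is supported on low vectors, $\tr(D\,\mu(v))<\lambda-\gamma$. From the definition of $A$,
\[
\tr(D[X,A])=2\sum_{(a,b)\text{ harmless}}|X_{ab}|^2\,\frac{D_b-D_a}{P_a-P_b}\ge0,
\]
because a harmless pair has $D_a<D_b$ and $P_a>P_b$. Thus $\tr(\Delta Z)\le-\gamma+O(Q^3\zeta)$. As $\gamma\ge1/Q$, inequality \eqref{eq:second} gives $f(u')\le f(u)-2Q^{-15}+O(Q^{-16})$.
\end{proof}

\subsection{Failure}

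Let $\mathfrak b$ be the space of lower-triangular matrices in $\g$. The next claim is the elementary direction of Ressayre's description of moment polytopes \cite{ressayre,vergne}. We include a proof, which uses the trace inequality of Hersch and Zwahlen \cite{hersch}.

\begin{claim}\label{claim:inequality}
Let $D\in\g$ be real and diagonal, and let $W$ be the span of the basis vectors with $D$-energy at least $\theta$. Suppose some $w\in W$ satisfies
\begin{equation}\label{eq:span}
W+\{\widehat Yw:Y\in\mathfrak b\}=V .
\end{equation}
Let $\psi\ne0$ be any vector for which $P^*=\mu(\psi)$ is diagonal, with $P^*_a\ge P^*_b$ for all allowed $(a,b)$ with $a<b$. Then $\tr(DP^*)\ge\theta$.
\end{claim}
\begin{proof}
By \eqref{eq:span}, the polynomial map $(L,y)\mapsto L\cdot y$ from $\mathfrak b\times W$ to $V$ has surjective differential at $(I,w)$. So the vectors $L\cdot y$ with $L$ invertible are dense in $V$. Since $\mu$ is continuous at $\psi$, it suffices to show that every nonzero $\psi'=L\cdot y$ of this form satisfies
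\begin{equation}\label{eq:robust}
\tr(DP^*)\ge\theta-\|D\|\,\|\mu(\psi')-P^*\|.
\end{equation}

In each of the first $m$ blocks, list the indices in order of non-increasing $D_a$, and apply Gram--Schmidt to the columns of $L$ in that order. This writes $L=UT$ with $U,T\in\g$, where $U$ is unitary and is the identity on the last block. Moreover $T_{ab}\ne0$ only if $D_a\ge D_b$, so $T\cdot y\in W$. Hence
\begin{equation}\label{eq:lower}
\tr\big(UDU^\dagger\mu(\psi')\big)=\tr\big(D\,\mu(T\cdot y)\big)\ge\theta .
\end{equation}

We next show, one block at a time, that
\begin{equation}\label{eq:upper}
\tr(UDU^\dagger P^*)\le\tr(DP^*).
\end{equation}
The last block gives equality. In any other block, $D$ is a multiple of the identity \emph{plus} a nonnegative combination of coordinate projectors $\Gamma_F$, where $F$ runs over initial segments of our order. Similarly, $P^*$ is a multiple of the identity \emph{minus} a nonnegative combination of the projectors $\Gamma_{[l,n]}$ onto $\operatorname{span}(e_l,\dots,e_n)$.

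The range of $U\Gamma_FU^\dagger$ is spanned by the independent vectors $Le_a$ with $a\in F$. As $L$ is lower triangular, those with $a\ge l$ lie in the range of $\Gamma_{[l,n]}$. The two ranges therefore meet in dimension at least $|F\cap[l,n]|$, and
\[
\tr\big(U\Gamma_FU^\dagger\,\Gamma_{[l,n]}\big)\ge|F\cap[l,n]|=\tr\big(\Gamma_F\Gamma_{[l,n]}\big).
\]
The terms involving the identity are the same on both sides of \eqref{eq:upper}, so \eqref{eq:upper} follows. Finally, \eqref{eq:lower}, \eqref{eq:upper}, and Cauchy--Schwarz give \eqref{eq:robust}.
\end{proof}

\begin{lemma}\label{lemma:fail}
Suppose that some $\psi\ne0$ has $\sigma(\psi)$ a coupling of $\rho_1,\dots,\rho_m$ and $\langle c,r(\psi)\rangle\le h$. Then \textsc{Descent}$(c,h,\delta)$ does not fail.
\end{lemma}
\begin{proof}
Consider an attempted insertion, so that $f(u)>\delta^2$. If $|\mathcal B|=d^2+1$, then \eqref{eq:system} has fewer equations than unknowns, and we are done.

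Otherwise $\mathcal B$ contains every low basis vector. Let $W$ be the span of the remaining basis vectors, so $u_0\in W$. Put $P^*=\mu(\psi)$, which is diagonal and sorted as Claim~\ref{claim:inequality} requires. Applying the shifts by $\kappa j$ to $P^*$ gives a point $P'\in\mathcal K$ with $\|P^*-P'\|\le\delta/2$. Since $P$ is the projection of $\mu(u)$ onto the convex set $\mathcal K$, we have $\tr(\Delta(P'-P))\le0$. Also $\tr(\Delta P)=\lambda-f(u)$. Therefore
\[
\tr(DP^*)=\tr(\Delta P^*)\le\lambda-f(u)+\frac\delta2\sqrt{f(u)}\le\lambda-\frac{f(u)}2<\lambda-\gamma .
\]

By Claim~\ref{claim:inequality} with $\theta=\lambda-\gamma$, condition \eqref{eq:span} must be false for $w=u_0$. So some unit vector $v$ is orthogonal to $W$ and to $\widehat E_{ab}u_0$ for every allowed pair with $a\ge b$. Orthogonality to $W$ means that $v\in\operatorname{span}\mathcal B$. The remaining equations in \eqref{eq:system} have $a<b$ and $D_a\ge D_b$. For these, $\widehat E_{ab}$ does not lower the energy, so $\widehat E_{ab}u_0\in W$ and they hold as well.
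\end{proof}

We can now state what the subroutine achieves.

\begin{lemma}\label{lemma:descent}
\textsc{Descent}$(c,h,\delta)$ runs in time $\poly(d,1/\delta)$. If it returns $u$, then the $i$-th marginal of $\sigma(u)$ is within $2\delta$ of $\rho_i$ for every $i$, and $\langle c,r(u)\rangle\le h+\delta\|c\|$. Under the hypothesis of Lemma~\ref{lemma:fail}, it does return a vector.
\end{lemma}
\begin{proof}
Initially $f\le9d\le Q$. By Lemmas~\ref{lemma:gradient} and \ref{lemma:insert}, every move decreases $f$ by at least $Q^{-82}$, even after the rounding described in the appendix. So there are at most $Q^{83}$ moves, each taking polynomial time. The bounds on the output follow from $f(u)\le\delta^2$ and the definition of $\mathcal K$.
\end{proof}

\subsection{Repair}

\begin{lemma}\label{lemma:repair}
Suppose each marginal $\sigma_i$ of $\sigma(u)$ is within $\tau^2$ of $\rho_i$. Then \eqref{eq:repair} is a coupling with entropy at most $H(r(u))+O(\eps)$.
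\end{lemma}
\begin{proof}
Projecting the other systems can only decrease the $i$-th marginal in the semidefinite order. Hence
\[
(1+\tau)\sigma_i'\preceq\Pi_i\sigma_i\Pi_i\preceq\Pi_i(\rho_i+\tau^2I)\Pi_i\preceq(1+\tau)\rho_i .
\]
So each $\rho_i-\sigma_i'$ is positive semidefinite with trace $\beta$, and \eqref{eq:repair} is a coupling. The projector $\Pi$ removes weight at most $\sum_i\tr((I-\Pi_i)\sigma_i)\le mn(\tau+\tau^2)$. Therefore $\beta\le3mn\tau$.

The state \eqref{eq:repair} is a mixture of a product state of weight $\beta$ and pure states of weights $r_k'\le r_k(u)$, where $\sum_k(r_k(u)-r_k')=\beta$. Since $\phi'\ge-\log e$ on $(0,1]$,
\[
S(\alg)\le\sum_k\phi(r_k')+\phi(\beta)+\beta m\log n\le H(r(u))+\beta\big(\log(e/\beta)+m\log n\big).
\]
The last term is $O(\eps)$ because $\tau=(\eps/mn)^4$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
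By Claim~\ref{claim:rank}, we may take $\opt=\sum_{k\le R}r_k\psi_k\psi_k^\dagger$ with orthonormal $\psi_k$ and non-increasing $r$. The vector $\psi=\sum_k\sqrt{r_k}\,\psi_k\otimes|k\rangle$ has $\sigma(\psi)=\opt$ and $r(\psi)=r$. By Lemma~\ref{lemma:net}, some $c\in\mathcal C$ has $\langle c,r\rangle\le S(\opt)+10\eps$. So Lemma~\ref{lemma:descent} shows that Algorithm~\ref{alg:main} stops at a budget $h\le S(\opt)+11\eps$.

Let $c$ and $u$ now denote the cost vector and output with which it stops. Lemmas~\ref{lemma:net} and \ref{lemma:descent} give
\[
H(r(u))\le\langle c,r(u)\rangle\le h+\tau^2\|c\|/2\le S(\opt)+O(\eps).
\]
By Lemma~\ref{lemma:repair}, $\alg$ is a coupling with $S(\alg)\le S(\opt)+O(\eps)$. Since $S(\opt)\le\log R$, there are $O(|\mathcal C|\log(R)/\eps)$ calls to \textsc{Descent}, each taking time $\poly(m,n,1/\eps)$. Dividing $\eps$ by a constant completes the proof.
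\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Take $R=1$, so that $\sigma(u)$ is always pure. Apply Lemma~\ref{lemma:descent} with $c=0$, $h=0$, and accuracy $\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fermion}]
Take $V=\bigwedge^N\C^n\otimes\C^R$ and $d=n+R$. Let $\g$ have one full $n\times n$ block and the diagonal register block. The first block acts by $A\cdot(x_1\wedge\dots\wedge x_N)=Ax_1\wedge\dots\wedge Ax_N$, and $\widehat A$ is the derivative of this action. The first block of $\mu(u)$ is then the one-body marginal, with trace $N$. We check the properties that the descent and its analysis used.

\emph{Norms.} For unit vectors $x,y\in\C^n$, the matrix $xy^\dagger$ acts as a creation operator times an annihilation operator, so it has operator norm at most $1$. By the singular value decomposition, the operator norm of $\widehat A$ is at most the trace norm of $A$, which is at most $\sqrt d\,\|A\|$. Thus \eqref{eq:hat} holds. So does \eqref{eq:P}, since $0\le p(j)\le1$.

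\emph{Energies.} A basis vector is a set of $N$ occupied orbitals together with a register index. Its $D$-energy is the sum of the corresponding entries of $D$. As before, $\widehat E_{ab}$ shifts energy by $D_a-D_b$, and the matrix $T$ in Claim~\ref{claim:inequality} preserves $W$. The action is still polynomial in the entries of the matrix.

\emph{Computation.} We store $u$ as a sum of Slater determinants, each tensored with a register vector. The action $A\cdot u$ preserves this form, and $\widehat A$ turns one term into at most $N+1$ terms. The inner product of two Slater determinants is an $N\times N$ determinant. To list low vectors, we decide the orbitals one at a time; the cheapest completion occupies the remaining orbitals with the smallest $D_a$.

Hence Lemma~\ref{lemma:descent} holds in this setting, and (i) follows by taking $R=1$. For (ii), states with marginal $\diag(p)$ exist, because $p$ is a convex combination of indicator vectors of $N$-element sets. The marginal imposes $n^2$ real linear constraints, so the proof of Claim~\ref{claim:rank} gives an optimal state of rank at most $n$. Run Algorithm~\ref{alg:main} with $R=n$ and accuracy $\min(\delta/2,(\eps/n)^4)$, and output $\sigma(u)$ without repair. The argument for Theorem~\ref{thm:main} shows that $S(\sigma(u))\le H(r(u))$ exceeds the optimum by $O(\eps)$. Rescale $\eps$ as before.
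\end{proof}

\section{Discussion}\label{sec:discuss}

Theorem~\ref{thm:main} shows that minimum-entropy couplings can be approximated to any constant accuracy in polynomial time for any number of quantum marginals. We have not proved that the exact quantum problem is NP-hard. The classical reduction \cite{kovacevic} does not carry over, since entanglement lets a coupling avoid the packing constraints. It remains open whether the running time can be made $F(\eps)\poly(m,n)$, as in the classical case \cite{wang}, or even $\poly(m,n,1/\eps)$.

Theorems~\ref{thm:pure} and \ref{thm:fermion} are polynomial in $1/\delta$ rather than in $\log(1/\delta)$. They therefore do not give a polynomial-time test for exact compatibility of spectra.

Our exponents come from crude Taylor bounds, and the algorithm as analyzed is far from practical. Its two moves are simple, however, and it would be interesting to see how they behave with adaptive step sizes on systems too large for the generalized Pauli constraints to be listed.

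\appendix[Finite-precision arithmetic]

The implementation keeps $u$ unnormalized, as a sum of product vectors (or Slater determinants) whose entries have dyadic rational real and imaginary parts. Then $\mu(u)$, $P$, $\lambda$, and $\|z\|^2$ have rational real and imaginary parts and can be computed exactly. The same is true of $\mathcal B$ and of an unnormalized solution to \eqref{eq:system}. So every branch in Algorithm~\ref{alg:descent} is decided exactly.

Only the updates are rounded. Let $g$ denote $I-\eta\Delta$ or $e^{tA}$. We replace it by $g'\in\g$, whose entries are within $Q^{-100}$ of those of $g$ and have $O(\log Q)$ bits. In an insertion, we also replace $t\|u\|v$ by a dyadic vector supported on $\mathcal B$ within distance $Q^{-100}\|u\|$.

We have $g'=(I+Y)g$ with $Y\in\g$ and $\|Y\|=O(dQ^{-100})$. By \eqref{eq:expand1}, the new vector has relative error $O(d^{3/2}Q^{-100})$. By \eqref{eq:expand2}, this changes $f$ by $O(Q^{-99})$, so each move still decreases $f$ by at least $Q^{-82}$.

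Each move changes $\|u\|$ by a factor between $1/2$ and $2$. Newly inserted coefficients therefore need only $\poly(Q)$ bits. Each move adds $O(\log Q)$ bits to the entries already stored. Thus all numbers have polynomial length throughout. The repair \eqref{eq:repair} uses only rational arithmetic, so the final marginals are exact.

\end{document}
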